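\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{rem}[Thm]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Injectivity of the finite zeta-star correspondence outside a half-strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite zeta-star correspondence $\fh_s$ sends an infinite index to a limit of interpolated multiple star harmonic sums. Li proved that it is injective for $\Rea s>1$. We continue $\fh_s$ to the plane and prove that it is injective, and bi-Lipschitz in the binary coordinate, outside a half-strip of fixed width around the negative real axis. This half-strip meets $\Rea s\ge1$ only at $s=1$. The result is optimal up to the width. Injectivity fails at every real non-integer $s<-1$, at points with $\Ima s>2$ arbitrarily far to the left, and on open sets arbitrarily close to $1$. Near $1$, all exceptions lie within $O(|s-1|^3)$ of the circle $|s+1|=2$, and the exponent $3$ is sharp.
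\end{abstract}

\subjclass[2020]{11M32, 30C15}
\keywords{Multiple zeta-star values, Kawashima functions, zero-free regions}
\maketitle

\section{Introduction}

An index is a finite or infinite sequence of positive integers. To a finite index with $k_1\ge2$ one attaches the multiple zeta-star value
\[
\zeta^\star(k_1,\dots,k_m)=\sum_{n_1\ge\cdots\ge n_m\ge1}\frac1{n_1^{k_1}\cdots n_m^{k_m}}.
\]
Much of the work on these numbers, from Hoffman \cite{hof} onwards, concerns their algebraic relations. They also have an order structure. Li \cite{lit} and, independently, Hirose, Murahara and Onozuka \cite{hmo} proved that $\bk\mapsto\lim_m\zeta^\star(k_1,\dots,k_m)$ maps the infinite indices with $k_1\ge2$, other than $(2,1,1,\dots)$, bijectively onto $(1,+\infty)$. This is the zeta-star correspondence.

Imposing $n_1\le n$ gives the multiple star harmonic sum $H_n^\star(\bk)$, in which $k_1=1$ is allowed. Put
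\[
(\cD_kg)(s)=\sum_{n\ge1}\Big(\frac{g(n)}{n^k}-\frac{g(n+s)}{(n+s)^k}\Big).
\]
The recursion $H_s^\star(\varnothing)=1$, $H_\bullet^\star(k,\bk)=\cD_kH^\star_\bullet(\bk)$ interpolates these sums by holomorphic functions on
\[
\Omega=\mathbb C\setminus\{-1,-2,\dots\}.
\]
Up to reversal of the index, they are the Kawashima functions \cite{kaw,yam}. For $\Rea s>0$, Li \cite{li} introduced the finite zeta-star correspondence
\[
\fh_s:\widehat{\mathcal T}=(\mathbb Z^+)^\infty\to\mathbb C,\qquad
\fh_s(\bk)=\lim_{m\to\infty}H_s^\star(k_1,\dots,k_m).
\]
We shall see that the limit exists throughout $\Omega$.

For which $s$ is $\fh_s$ injective? Li proved that it is a bijection onto $(1,s]$ for real $s>1$, and that $H_s^\star$ and $\fh_s$ are injective for $\Rea s>1$ \cite[Theorems 1.4 and 1.5]{li}. We know of no earlier result outside this half-plane. On the real axis there is a complete answer.

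\begin{Thm}\label{real}
For real $s\in\Omega$, the map $\fh_s$ is injective if and only if $s>-1$ and $s\ne0,1$. Its image is $(1,s]$ for $s>1$, $[s,1)$ for $0<s<1$, and $(-\infty,s]$ for $-1<s<0$.
\end{Thm}

How far does injectivity extend off the real axis? For $\varrho\ge2$, define
\[
\Pi_\varrho=\big\{s\in\mathbb C:\operatorname{dist}\big(s,(-\infty,1-\varrho]\big)\le\varrho\big\}.
\]
This half-strip has a round end and lies in $|\Ima s|\le\varrho$. Its only point with $\Rea s\ge1$ is $s=1$. Our main result is the following.

\begin{Thm}\label{main}
There is an absolute constant $\varrho$ such that the following hold for every $s\in\mathbb C\setminus\Pi_\varrho$.\\
$(i)$ $H_s^\star(\bk)\ne H_s^\star(\bl)$ for any two distinct finite indices.\\
$(ii)$ The map $\fh_s$ is injective. Moreover, there are $c_s,C_s>0$ such that
\[
c_s|\fh_2(\bk)-\fh_2(\bl)|\le|\fh_s(\bk)-\fh_s(\bl)|\le C_s|\fh_2(\bk)-\fh_2(\bl)|
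\qquad(\bk,\bl\in\widehat{\mathcal T}).
\]
\end{Thm}

Can $\Pi_\varrho$ be replaced by an essentially smaller set? Let $\mathcal E$ be the set of $s\in\Omega$ at which $\fh_s$ is not injective. Let $\mathcal E_0$ be the set at which $H_s^\star$ is not injective on nonempty finite indices. Lemma \ref{rep} will show that $\mathcal E_0\subseteq\mathcal E$. Put
\[
V=\{s:|s+n|>2\text{ for all }n\in\mathbb Z^+\}.
\]

\begin{Thm}\label{sharp}
$(i)$ The closure of $\mathcal E_0$ contains $\partial V$. For some $\delta>0$, the set $\mathcal E_0$ contains a sequence with $\Ima s>2+\delta$ and $\Rea s\to-\infty$.\\
$(ii)$ Every point of the arc $|s+1|=2$, $\Rea s\ge0$, is a limit of interior points of $\mathcal E$.\\
$(iii)$ As $s\to1$ in $\mathcal E$, one has $|s+1|=2+O(|s-1|^3)$. There is a sequence $s_k\to1$ in $\mathcal E_0\setminus\{1\}$ with
\[
|s_k+1|-2\sim\frac{|s_k-1|^3}{8\pi}.
\]
\end{Thm}

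Thus the half-strip cannot be made to taper to the axis. Also, injectivity holds in no half-plane $\Rea s>1-\delta$, even for almost all $s$.

\begin{rem}
The equations $H_s^\star(k-1)=H_s^\star(k)$ with large $k$ suggest that $\fh_s$ might be injective on all of $V$. Parts $(i)$ and $(iii)$ of Theorem \ref{sharp} both disprove this, and they force $\varrho>2$. Our proof of Theorem \ref{main} uses compactness and gives no numerical upper bound for $\varrho$.
\end{rem}

\begin{rem}
The binary coordinate used below comes from \cite{hmo,lit}; see also \cite{lider}. For finite indices, the difference equation, the meromorphic continuation and an integral equivalent to our expectation formula are in \cite[Section 2]{yam}. Our random homeomorphism is a variant of that of Dubins and Freedman \cite{DF}. Li's kernel inequalities \cite{li} are used in Lemma \ref{line} to handle $\Rea s\ge1$. The treatment of large $|\Ima s|$ does not use them.
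\end{rem}

\section{Finite zeta-star correspondence in real cases}

In this section we write $\fh_s$ as an expectation, continue it to $\Omega$, and prove Theorem \ref{real}. Put
\[
\nabla f(s)=f(s)-f(s-1),\qquad \beta(\bk)=\sum_j2^{-(k_1+\cdots+k_j)},\qquad S_kx=\frac{1+x}{2^k}.
\]
The map $\beta$ identifies $\widehat{\mathcal T}$ with $(0,1]$, and the finite indices with the dyadic rationals in $[0,1)$. One has $\beta(k,\bk)=S_k\beta(\bk)$. For a finite index we write $S_\bk=S_{k_1}\cdots S_{k_m}$ and $\cD_\bk=\cD_{k_1}\cdots\cD_{k_m}$.

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Given these variables, let $T$ be the distribution function of a number in $[0,1]$ with independent binary digits, the $i$th digit being $0$ with probability $U_i$. Almost surely $\prod_i\max(U_i,1-U_i)=0$, so $T$ is an increasing homeomorphism of $[0,1]$. Averaging over the $U_i$ makes the digits fair, so $\E T(x)=x$. If $\widetilde T$ is built from $U_2,U_3,\dots$, then
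\begin{equation}\label{self}
T(x/2)=U_1\widetilde T(x),\qquad T(S_1x)=U_1+(1-U_1)\widetilde T(x).
\end{equation}
For $\Rea s>0$, the function
\[
Q_s(t)=\frac{1-t^s}{1-t}=s\int_0^1(u+(1-u)t)^{s-1}du
\]
is continuous on $[0,1]$. So is $\Phi_s(x)=\E Q_s(T(x))$, and
\[
\Phi_s(0)=1,\qquad\Phi_s(1)=s,\qquad\Phi_1(x)=1,\qquad\Phi_2(x)=1+x.
\]
For $\Rea s>1$, put $M_s(x)=\nabla\Phi_s(x)=\E T(x)^{s-1}$. By \eqref{self},
\begin{equation}\label{mom}
M_s(x/2)=M_s(x)/s,\qquad M_s(S_1x)=\Phi_s(x)/s.
\end{equation}

\begin{lem}\label{rep}
For each $x\in[0,1]$, the function $\Phi_s(x)$ extends holomorphically to $s\in\Omega$, and
\begin{align}
\nabla\Phi_s(S_kx)&=s^{-k}\Phi_s(x),\label{rec}\\
\Phi_s(S_kx)&=1+\sum_{n\ge2}\Big(\frac{\Phi_n(x)}{n^k}-\frac{\Phi_{n+s-1}(x)}{(n+s-1)^k}\Big)\qquad(S_kx<1).\label{ser}
\end{align}
For $s\in\Omega$, the value $\Phi_s(\beta(\bk))$ equals $H_s^\star(\bk)$ if $\bk$ is finite, and $\fh_s(\bk)$ if $\bk$ is infinite.
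\end{lem}

\begin{pf}
For $\Rea s>1$, \eqref{rec} follows from \eqref{mom}. Together with $\Phi_s(0)=1$, it defines the continuation one vertical strip at a time.

For $t<1$ we have $Q_s(t)=\sum_{n\ge1}(t^{n-1}-t^{n+s-1})$, with partial sums $(1-t^N)Q_s(t)$. Taking expectations gives $\Phi_\bullet(S_kx)=\cD_k\Phi_\bullet(x)$ on $\Rea s>0$ when $S_kx<1$. This proves the assertion for finite indices by induction. Since $M_{n+s}(S_kx)\to0$, regrouping gives \eqref{ser}, which extends to $\Omega$ by \eqref{rec}.

For infinite $\bk$, the convergence $H_s^\star(k_1,\dots,k_m)\to\Phi_s(\beta(\bk))$ holds for $\Rea s>0$ by continuity in $x$. Equation \eqref{rec} carries it from $s$ to $s-1$.
\end{pf}

We now prove Theorem \ref{real}. If $x\ge2^{-k}$, then $T(x)\ge U_1\cdots U_k$. Hence $\Phi_s(x)=\E Q_s(T(x))$ remains valid, and continuous in $x>0$, for $\Rea s>-1$. The function $Q_s$ is strictly increasing for $s>1$ and for $s<0$, strictly decreasing for $0<s<1$, and constant for $s=0,1$. As $x\downarrow0$, the value $\Phi_s(x)$ tends to $1$ if $s>0$ and to $-\infty$ if $-1<s<0$. This settles $s>-1$.

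Let $-1<s+N<0$ with $N\ge1$, and let $\bk$ have depth $N$. Applying \eqref{rec} $N$ times gives
\[
\Phi_s(S_\bk x)=\sum_{j=0}^Nc_j\Phi_{s+N}(S_{k_{j+1}}\cdots S_{k_N}x),
\qquad c_N=(-1)^N\prod_{i=1}^N(s+i)^{-k_i}\ne0,
\]
with real $c_j$ independent of $x$. All terms are continuous on $(0,1]$. Those with $j<N$ are bounded, and the last tends to $\pm\infty$ at $0$. So the image of each of the infinitely many disjoint intervals $S_\bk(0,1]$ contains a real half-line. Two of these half-lines meet, and Theorem \ref{real} follows.

\section{Growth of differences in the slit plane}

In this section we show that a difference of two values of $\Phi_s$ behaves, far from the negative axis, like a positive mixture of powers of $s$. The exponents lie in an interval of length at most one.

From now on, constants denoted by $C$ or implied by $\ll$, $\asymp$ and $O$ are absolute. Put $d(s)=\operatorname{dist}(s,(-\infty,0])$. For an interval $I=[x,x']\subseteq[0,1]$ with $x<x'$, define
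\[
D_I(s)=\Phi_s(x')-\Phi_s(x).
\]
Then $D_I(1)=0$ and $D_I(2)=|I|$. Let $I_k=[0,1]\cap S_k^{-1}I$. Omitting the $I_k$ of length zero, we get from \eqref{rec}
\begin{equation}\label{drec}
\nabla D_I(s)=\sum_{k\ge1}s^{-k}D_{I_k}(s)\qquad(|s|>1).
\end{equation}
For a finite index, put $A_\bk=D_{S_\bk[0,1]}$. Thus $A_\varnothing=s-1$ and $\nabla A_{(k,\bk)}=s^{-k}A_\bk$.

\begin{lem}\label{mel}
The function $D_I$ is positive and increasing on $(1,\infty)$. There is a positive measure $\rho_I$ on $(0,1]$ such that
\[
D_I(s)=s(s-1)\int t^{s-2}\,d\rho_I(t)\qquad(\Rea s>1).
\]
In particular, $0\le r\nabla D_I(r)\le2D_I(r)$ for real $r\ge2$.
\end{lem}

\begin{pf}
We have $D_I(s)=\E\int_{T(x)}^{T(x')}Q_s'(t)\,dt$, where
\[
Q_s'(t)=s(s-1)\int_0^1(1-u)(u+(1-u)t)^{s-2}du=\frac{1-st^{s-1}+(s-1)t^s}{(1-t)^2}.
\]
The first expression gives $\rho_I$. The $s$-derivative of the last numerator is
\[
t^{s-1}\big((s-(s-1)t)\log(1/t)-(1-t)\big)>0\qquad(s>1).
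\]
The final inequality holds because $D_I(r)/(r(r-1))$ is nonincreasing.
\end{pf}

Call a family of functions $f$, holomorphic on $\Rea s>3$ and positive on $(3,\infty)$, \emph{tame} if
\[
|f(z)|\ll f(r)\qquad(r\ge9,\ \Rea z\ge r/2,\ |z|\le2r).
\]
By Lemma \ref{mel}, the $D_I$ form a tame family. For any tame family,
\begin{equation}\label{step}
f(r)+\nabla f(r)\le\Big(1+\frac{Cy}{r^2}\Big)f(|s-1|)
\end{equation}
whenever $r=|s|\ge10$, $y=\Ima s\ge7$ and $\Rea s\le y+1$. Indeed, on $[r-1,r+1]$ tameness and Cauchy's estimates give $f\asymp f(r)$, $|f'|\ll f(r)/r$ and $|f''|\ll f(r)/r^2$. So the left side is $f(r+1)+O(f(r)/r^2)$. It remains to note that $0\le r+1-|s-1|\le1+\cos\arg s\ll y/r$.

\begin{lem}\label{dom}
For $d(s)\ge10$ and every interval $I$,
\[
|D_I(s)|+|s\nabla D_I(s)|\ll D_I(|s|).
\]
\end{lem}

\begin{pf}
By conjugation, assume $y=\Ima s\ge0$. Put $B(s)=\sup_I|D_I(s)|/D_I(|s|)$. Tameness gives $B(s)\ll1$ for $\Rea s\ge y$. With $r=|s|$, equation \eqref{drec} gives
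\[
|\nabla D_I(s)|\le B(s)\nabla D_I(r).
\]
Hence $B(s-1)\le(1+Cy/r^2)B(s)$ in the range of \eqref{step}. Any remaining point has $y\ge7$ and is reached by unit steps to the left from $y\le\Rea s<y+1$. Since $\sum_{n\in\mathbb Z}y/|s+n|^2\le\pi+1$, we obtain $B(s)\ll1$. The bound for $\nabla D_I$ follows from the last display and Lemma \ref{mel}.
\end{pf}

Next we need a discrete form of concavity of $\log u$ as a function of $\log n$. Consider sequences with $u(1)\ge0$ and $u(n)>0$ for $n\ge2$, and set $u(0)=0$. On sequences, $\cD_k$ means $(\cD_ku)(n)=\sum_{i=1}^nu(i)i^{-k}$. Where $u(n)>0$, put
\[
P_u(n)=n\nabla u(n)/u(n).
\]
For $\alpha\in\{0,1\}$, let $\cL_\alpha$ be the class of $u$ for which $\max(P_u,\alpha)$ is nonincreasing. Equivalently, $\{n:P_u(n)<\lambda\}$ is a final segment for every $\lambda>\alpha$. Clearly $\cL_0\subseteq\cL_1$.

For $0<\lambda<2$, the product $\psi_\lambda(n)=\prod_{i=3}^n(1-\lambda/i)^{-1}$ is asymptotic to a positive multiple of $n^\lambda$. Since $u(n-1)/u(n)=1-P_u(n)/n$,
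\begin{equation}\label{uni}
u\in\cL_\alpha,\ \alpha<\lambda<2\quad\Longrightarrow\quad u/\psi_\lambda\text{ is unimodal on }n\ge2.
\end{equation}
The next proof uses the familiar sign-change argument of total positivity \cite{kar}.

\begin{lem}\label{cls}
$(i)$ $\cD_1\cL_\alpha\subseteq\cL_\alpha$.\\
$(ii)$ If $u\in\cL_1$, then $u(n)/n\in\cL_0$, and $\cD_ku\in\cL_0$ for every $k\ge2$.
\end{lem}

\begin{pf}
$(i)$ For $v=\cD_1u$ and $\lambda>\alpha$,
\[
n\nabla v(n)-\lambda v(n)=\sum_{i=1}^n\frac{i\nabla u(i)-\lambda u(i)}i.
\]
After a negative summand all summands are negative. So once the sum is negative, it stays negative.

$(ii)$ For $n\ge2$ we have $P_{u/n}(n)=\frac n{n-1}(P_u(n)-1)$, whose positive part is nonincreasing. If $u(1)>0$, then $P_u(1)=1$, so this positive part is zero. Thus $u/n\in\cL_0$ in either case. Finally, $\cD_ku=\cD_1(u/n^{k-1})$.
\end{pf}

The sequences $1$ and $n-1$ lie in $\cL_0$. Hence so do $H_n^\star(\bk)$, $A_\bk(n)$ and, by continuity, $\Phi_n(x)$.

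Given $I$, take the longest index $\bk'=(k_1,\dots,k_{m-1})$, possibly empty, with $I\subseteq S_{\bk'}[0,1]$. Then there are $k_m\ge1$ and $a,b\in(0,1]$ such that $I=I^-\cup I^+$, where
\begin{equation}\label{split}
I^-=S_{\bk'}[2^{-k_m}(1-a),2^{-k_m}],\qquad I^+=S_{\bk'}[2^{-k_m},2^{-k_m}(1+b)].
\end{equation}
We call $\bk=(k_1,\dots,k_m)$ the splitting index of $I$. Put
\[
R^-(s)=1-M_s(1-a),\qquad R^+(s)=\Phi_s(b)-1,\qquad R^\pm(1)=0.
\]
By \eqref{mom}, $D_{I^\pm}=\cD_\bk R^\pm$ on $\mathbb Z^+$. We have $R^-(2)=a$ and $R^+(2)=b$. Both sequences are nondecreasing and concave, since their increments are $\E[T(1-a)^{n-2}(1-T(1-a))]$ and $\E T(b)^{n-1}$.

Say that a sequence $D$ is \emph{comparable to $\cL_\alpha$} if $u\le D\le2u$ for some $u\in\cL_\alpha$.

\begin{lem}\label{comp}
The sequences $D_{I^\pm}$ are comparable to $\cL_0$. The sequence $D_I$ is comparable to $\cL_1$, and to $\cL_0$ if $\bk\ne(\{1\}^m)$.
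\end{lem}

\begin{pf}
By Lemma \ref{cls}, it suffices to compare $R^\pm$ to $\cL_0$ and $R=R^-+R^+$ to $\cL_1$.

With $\phi(n)=\Phi_n(b)$, the product $P_{R^+}=P_\phi\cdot\phi/(\phi-1)$ has nonnegative nonincreasing factors. So $R^+\in\cL_0$.

If $a\ge1/2$, compare $R^-$ with $(0,\frac12,\frac12,\dots)\in\cL_0$. If $2^{-j-1}\le a\le2^{-j}$ with $j\ge1$, then $nR^-(n)=D_{[1-2a,1]}(n)$. Therefore
\[
A_{\{1\}^j}(n)\le nR^-(n)\le A_{\{1\}^{j-1}}(n)=n\nabla A_{\{1\}^j}(n)\le2A_{\{1\}^j}(n),
\]
and $A_{\{1\}^j}(n)/n\in\cL_0$.

Finally, let $u(1)=0$ and $u(n)=\frac{n}{2(n-1)}R(n)$ for $n\ge2$. Then $u\le R\le2u$. By concavity, $u(n)/n$ is nonincreasing for $n\ge2$. Hence $P_u(2)=2$ and $P_u(n)\le1$ for $n\ge3$, so $u\in\cL_1$.
\end{pf}

\begin{prop}\label{scal}
Consider a sequence of pairs $(I,s)$ with $s=re^{i\theta}$, $0\le\theta<\pi$ and $d(s)\to\infty$. Along a subsequence, $\theta\to\theta_*$ and there is a probability measure $\mu$ on $[0,2]$ such that
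\[
\frac{D_I(rz)}{D_I(r)}\to G(z)=\int z^p\,d\mu(p),\qquad
\frac{D_I(s)}{D_I(r)}\to\int e^{ip\theta_*}d\mu(p).
\]
The first limit is locally uniform on $\mathbb C\setminus(-\infty,0]$. If all the $D_I$ are comparable to $\cL_\alpha$, then $\mu$ is a point mass or is supported in $[0,\alpha]$.
\end{prop}

\begin{pf}
By Lemmas \ref{mel} and \ref{dom}, the rescaled functions form a normal family. We pass to subsequences freely.

\emph{Step 1: the functions $A_\bk$.} Suppose $D_I=A_\bk$, with $\bk$ varying. Write the limit at $z=e^w$, $w\in\mathbb R$, as $g_0(w)$. It is positive and analytic. Its logarithmic derivative $P_0$ takes values in $[0,2]$, and is nonincreasing because $A_\bk\in\cL_0$. We claim that $g_0$ is a positive mixture of real exponentials.

This is clear if $g_0=1$, or if $\bk=\varnothing$ infinitely often, when $g_0=e^w$. Otherwise write $\bk=(k,\bl)$, and let $g_1$ be the limit obtained from $A_\bl$. We have
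\[
\frac{rz\,(\nabla A_\bk)(rz)}{A_\bk(r)}=\frac{r\nabla A_\bk(r)}{A_\bk(r)}\,z^{1-k}\,\frac{A_\bl(rz)}{A_\bl(r)}.
\]
The left side tends to $g_0'(w)$, and the first factor on the right to $g_0'(0)$. If $g_0'(0)=0$, then $g_0'=0$ for $w>0$, and so $g_0=1$. Thus $g_0'(0)>0$. Taking $z=1/2$ shows that $k$ is bounded, so we may assume it is constant.

Repeating this and diagonalizing, we obtain limits $g_i$ of the same kind, with
\[
g_{i-1}'=c_ie^{(1-k_i)w}g_i,\qquad c_i>0.
\]
If the process stops, the last $g_i$ is $1$ or $e^w$. Suppose it does not stop. Each $P_i=g_i'/g_i$ has a limit $p_i\in(0,2]$ at $-\infty$, and
\[
(\log P_{i-1})'=P_i-P_{i-1}+1-k_i.
\]
Hence $p_i=p_{i-1}+k_i-1$, so $k_i=1$ for all large $i$. For large $i$, all derivatives of $g_i$ are therefore positive on $\mathbb R$. By Bernstein's theorem \cite[Chapter IV]{wid}, such a function equals $\int_{[0,\infty)}e^{pw}d\nu(p)$ with $\nu\ge0$.

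In both cases some $g_i$ is a positive mixture of exponentials. By Tonelli's theorem, so is
\[
g_{i-1}(w)=g_{i-1}(-\infty)+c_i\int_{-\infty}^we^{(1-k_i)v}g_i(v)\,dv.
\]
This proves the claim. Thus $\log g_0$ is convex as well as concave, and $g_0=e^{pw}$ with $p=g_0'(0)$. The sequence was arbitrary, so for each $z>0$,
\begin{equation}\label{pure}
\lim_{r\to\infty}\sup_\bk\Big|\frac{A_\bk(rz)}{A_\bk(r)}-z^{p(\bk,r)}\Big|=0,
\qquad p(\bk,r)=\frac{r\nabla A_\bk(r)}{A_\bk(r)}\in[0,2].
\end{equation}

\emph{Step 2: general intervals.} The interior of $I$ is the disjoint union of the maximal sets $S_\bk(0,1]$ that it contains. For real $\sigma>1$ the function $\Phi_\sigma$ is continuous and increasing, so $D_I(\sigma)=\sum A_\bk(\sigma)$ over these $\bk$. Give $p(\bk,r)$ the mass $A_\bk(r)/D_I(r)$, and let $\mu$ be a weak limit of these probability measures. By \eqref{pure}, the first assertion holds for $z>0$. Vitali's theorem extends it to the slit plane.

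\emph{Step 3: the value at $s$.} Only $\theta_*=\pi$ needs an argument. For $|z|=r$ and $d(z)\ge50$, Lemma \ref{dom} and Cauchy's estimate give $|D_I''|\ll D_I(r)/d(z)^2$ on $[z-1,z]$. Comparing $D_I'$ with $\nabla D_I$, we get
\[
|D_I'(z)|\ll D_I(r)\big(r^{-1}+d(z)^{-2}\big).
\]
Since $d(re^{i\varphi})$ is $r$ for $\varphi\le\pi/2$ and $r\sin\varphi$ afterwards,
\begin{equation}\label{arc}
\int_0^\theta\frac{r\,d\varphi}{d(re^{i\varphi})^2}\ll\frac1{d(s)}.
\end{equation}
Hence $|D_I(s)-D_I(re^{i(\pi-\varepsilon)})|\ll D_I(r)(\varepsilon+1/d(s))$. Pass to the limit, and then let $\varepsilon\to0$.

\emph{Step 4: the support.} If the last assertion fails, there is $\lambda>\alpha$ such that $\mu$ charges both $[0,\lambda)$ and $(\lambda,2]$. Then $z^{-\lambda}G(z)\to\infty$ both as $z\to0$ and as $z\to\infty$. But \eqref{uni} gives $\min\{z^{-\lambda}G(z),z^\lambda G(1/z)\}\le2G(1)$ for all $z>0$, a contradiction.
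\end{pf}

\section{Separation outside a half-strip}

In this section we prove Theorem \ref{main}. Proposition \ref{scal} leaves one way for $D_I(s)$ to vanish with $\Ima s$ large: equal weights on $s^0$ and $s^1$ may cancel near the negative axis. We exclude this by looking at imaginary parts. The following lemma is proved in Section \ref{last}.

\begin{lem}\label{corner}
Let $I^\pm$ be as in \eqref{split}, with $\bk=(\{1\}^m)$.\\
$(i)$ There are absolute constants $Y,K,c>0$ such that
\[
\Ima D_{I^-}(s)\ge-K^ma|s|^{1-c}\qquad(a\le1/2,\ \Ima s\ge Y).
\]
$(ii)$ Along any sequence with $\Ima s\to+\infty$, $\arg s\to\pi$, $m=o(\log|s|)$ and $b\le|s|^{-1/6}$,
\[
\Ima D_{I^+}(s)\ge(\pi-o(1))\,b.
\]
\end{lem}

We shall use the sums
\[
h_m(j,N)=\sum_{N\ge n_1\ge\cdots\ge n_m\ge j}\frac1{n_1\cdots n_m},\qquad
\sum_{m\ge0}h_m(j,N)\lambda^m=\prod_{n=j}^N\Big(1-\frac\lambda n\Big)^{-1}.
\]

\begin{prop}\label{high}
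There is an absolute constant $Y_0$ such that $D_I(s)\ne0$ for all $I$ whenever $|\Ima s|\ge Y_0$.
\end{prop}

\begin{pf}
Suppose $D_I(s)=0$ along a sequence with $\Ima s\to+\infty$. Apply Proposition \ref{scal} and Lemma \ref{comp} to $I$, $I^-$ and $I^+$. The measure $\mu$ attached to $I$ satisfies $\int e^{ip\theta_*}d\mu=0$, so it is not a point mass. Hence it is supported in $[0,1]$, and the splitting index is eventually of the form $(\{1\}^m)$. The equation $\int\cos((p-\frac12)\theta_*)\,d\mu=0$ now forces
\[
\theta_*=\pi,\qquad\mu=\tfrac12(\delta_0+\delta_1).
\]
The measures attached to $I^\pm$ are point masses $\delta_{p^\pm}$, and $\mu$ is a convex combination of them. With $D^\pm=D_{I^\pm}$ and $N=\lceil r\rceil$, we conclude that
\begin{equation}\label{equal}
\{p^-,p^+\}=\{0,1\},\qquad D^-(N)\sim D^+(N).
\end{equation}

\emph{Step 1: $m=o(\log r)$.} For $j\ge2$, Newton's identity and the bound $h_{m-l}(j,N)\le j^{l-1}h_{m-1}(j,N)$ give
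\[
mh_m(j,N)=\sum_{l=1}^m\sum_{n=j}^N\frac{h_{m-l}(j,N)}{n^l}
\le\Big(\frac mj+\sum_{n=j+1}^N\frac1{n-j}\Big)h_{m-1}(j,N).
\]
Since $(\cD_1^mR^\pm)(N)=\sum_{j=2}^N\nabla R^\pm(j)h_m(j,N)$ with $\nabla R^\pm\ge0$,
\[
P_{D^\pm}(N)=\frac{(\cD_1^{m-1}R^\pm)(N)}{(\cD_1^mR^\pm)(N)}\ge\frac m{m/2+1+\log N}.
\]
The left side tends to $p^\pm$, and one of these is $0$. So $m=o(\log r)$.

\emph{Step 2: three size estimates.} For each $\lambda\in(0,1)$, the generating function gives $h_m(2,N)\le\lambda^{-m}N^\lambda$. Hence $h_m(2,N)\le r^{o(1)}$. Also $D^\pm(2)=2^{-m}R^\pm(2)$. Therefore
\begin{equation}\label{s1}
R^\pm(2)\,r^{-o(1)}\le D^\pm(N)\le R^\pm(N)\,r^{o(1)}.
\end{equation}
For the sign with $p^\pm=1$, take $u\in\cL_0$ with $u\le D^\pm\le2u$, and fix $\lambda\in(0,1)$. Since $z^{1-\lambda}$ is unbounded, the unimodal sequence $u/\psi_\lambda$ eventually cannot start to decrease before $N$. Thus $u(N)\ge u(2)\psi_\lambda(N)$, and
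\begin{equation}\label{s2}
D^\pm(N)\ge R^\pm(2)\,r^{1-o(1)}\qquad\text{if }p^\pm=1.
\end{equation}
If $b\le1/4$, write $b=S_kx$ with $k\ge3$. Then $R^+(N)\le\sum_{n\ge2}n^{1-k}\ll b$, so
\begin{equation}\label{s3}
D^+(N)\le b\,r^{o(1)}\qquad\text{if }b\le1/4.
\end{equation}

\emph{Step 3: the sizes of $a$ and $b$.} Suppose $p^+=1$. Since $R^-\le1$, \eqref{equal}--\eqref{s2} give $br^{1-o(1)}\le r^{o(1)}$. So $b\to0$, and \eqref{s3} contradicts \eqref{s2}. Hence $p^-=1$.

If $2^{-j-1}<a\le2^{-j}$, then $1-T(1-a)\le\prod_{i\le j}(1-U_i)$. Using $1-t^{N-1}\le\sqrt{N(1-t)}$ and $\log_2(3/2)>7/12$, we get
\[
ar^{1-o(1)}\le R^-(N)\le N^{1/2}(2/3)^j\ll r^{1/2}a^{7/12}.
\]
Thus $a\le r^{-6/5+o(1)}$. Concavity gives $R^-(n)\le an$, and $\cD_1$ preserves this bound. So $D^-(N)\le aN$, and \eqref{equal} and \eqref{s1} yield $b\le r^{-1/5+o(1)}$. Now \eqref{equal}, \eqref{s2} and \eqref{s3} give $b\ge ar^{1-o(1)}$.

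Both parts of Lemma \ref{corner} therefore apply, and
\[
0=\Ima D_I(s)\ge(\pi-o(1))b-ar^{1-c+o(1)}=(\pi-o(1))b.
\]
This is a contradiction. The lower half-plane follows by conjugation.
\end{pf}

We turn to bounded imaginary parts. Put $B_*(s)=\sup_I|D_I(s)|/|I|$. By Lemma \ref{mel}, it is locally bounded on $\Rea s>1$. Since $\sum_k2^{-k}|I_k|=|I|$, equation \eqref{drec} gives $B_*(s-1)\le2B_*(s)$ for $|s|\ge2$. So $B_*$ is locally bounded on the connected open set $V$. Let $\mathcal N$ be the closure of $\{D_I/|I|\}$ under locally uniform convergence on $V$. It is compact, and $f(2)=1$ for all $f\in\mathcal N$.

We quote two facts from \cite[proofs of Lemma 5.1 and Theorem 5.2]{li}. Put $\gamma_t(s)=(s-1)/((s-1)^2+t^2)$. Let $\epsilon_p=1$ for $p=0,1,2$, and $\epsilon_p=0$ for $p\ge3$.
\begin{itemize}
\item[(a)] For $t>0$ and integers $p\ge0$, one has $\Rea\big(s^{-\epsilon_p}\cD_p\gamma_t(s)\big)>0$ when $\Rea s\ge1$, $s\ne1$.
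\item[(b)] If $I$ has dyadic endpoints in $(0,1)$, there are an integer $p\ge0$ and a positive measure $\nu$ on $(0,\infty)$ such that, on $\Rea s>1$,
\[
g:=s^p\nabla D_I=\int\gamma_t\,d\nu(t),\qquad D_I=\int\cD_p\gamma_t\,d\nu(t).
\]
Here $g$ has one of the forms $D_J(s)$, $D_J(s)/s$, $\Phi_s(x)-M_s(x')$.
\end{itemize}
In all three cases $sg(s)$ is increasing on $(1,\infty)$.

\begin{lem}\label{line}
No $f\in\mathcal N$ vanishes at a point $s_0\ne1$ with $\Rea s_0\ge1$.
\end{lem}

\begin{pf}
By continuity of $\Phi_s$ for $\Rea s>1$ and Vitali's theorem, $f=\lim f_j$ with $f_j=D_I/|I|$ for intervals as in (b). The case $\Rea s_0>1$ follows from (a), (b) and Hurwitz's theorem. Suppose $f(s_0)=0$ with $s_0=1+iy$, $y>0$. After normalization, (b) reads
\[
\nabla f_j=(2/s)^{p_j}g_j,\qquad g_j=\int(1+t^2)\gamma_t\,d\nu_j(t),
\]
where $\nu_j$ is a probability measure. In particular, $g_j(s)\le s-1$ for real $s\ge2$. If $p_j\to\infty$, then $\nabla f=0$. As $f$ is monotone on $(1,\infty)$, this gives $f=1$, which has no zero. So we may assume $p_j=p$.

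By (a), (b) and Fatou's lemma,
\[
\int(1+t^2)\Rea\big(s_0^{-\epsilon_p}\cD_p\gamma_t(s_0)\big)\,d\nu_j(t)\le2^{-p}\Rea\big(s_0^{-\epsilon_p}f_j(s_0)\big)\to0.
\]
The integrand is positive and continuous in $t$. Hence a weak limit of $\nu_j$ on $[0,\infty]$ is carried by $\{0,\infty\}$. Along a subsequence, $g_j\to c_0/(s-1)+(1-c_0)(s-1)$ with $0\le c_0\le1$. Since $sg_j(s)$ is increasing, $c_0=0$.

Thus $\nabla f=2^p\chi$ with $\chi(z)=(z-1)z^{-p}$. Together with $f(2)=1$ and $f=O(|s|^2)$ on $\Rea s\ge2$, this determines $f$, because a periodic entire function of polynomial growth is constant. For $p=0$, $p=1$ and $p\ge2$ we find, respectively,
\[
f=\tfrac12s(s-1),\qquad f=2(s-H_s^\star(1)),\qquad f=2^p(H_s^\star(p-1)-H_s^\star(p)).
\]
The first is nonzero at $s_0$. In the other cases $2^{-p}f(s_0)$ equals $\sum_{n\ge2}(\chi(n)-\chi(n+iy))$, plus $iy$ if $p=1$.

For $p=1$, every summand has negative real part. For $p=2$, the $n$th summand has imaginary part $y(n^2+y^2-2n)/(n^2+y^2)^2>0$. For $p\ge3$, write
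\[
\frac{\chi(n+iy)}{\chi(n)}=\frac{1+iv}{(1+iu)^p},\qquad u=\frac yn,\quad v=\frac y{n-1}\le2u.
\]
If $p\ge4$, this has modulus less than $1$. If $p=3$, its real part is
\[
\frac{1-3u^2+v(3u-u^3)}{(1+u^2)^3}\le\frac{1+3u^2}{(1+u^2)^3}<1.
\]
So for $p\ge3$ every summand has positive real part. In all cases $f(s_0)\ne0$, a contradiction.
\end{pf}

\begin{lem}\label{cusp}
There is an absolute $\varepsilon>0$ such that $D_I(s)=0$ and $|s-1|<\varepsilon$ imply $\big||s+1|-2\big|\ll|s-1|^3$.
\end{lem}

\begin{pf}
Let $k$ be the first entry of the splitting index, and put $g=s^k\nabla D_I$. Then $g$ is either some $D_J$ or $R^-+R^+$. Here $R^+=D_{[0,b]}$, and $R^-(z)=\E[(1-T)Q_{z-1}(T)]$ with $T=T(1-a)$. Hence $g/g(2)$ and $D_I/|I|$ are bounded by an absolute constant on $|z-2|\le1/2$. Both equal $1$ at $z=2$, and $g(2)=2^k|I|$.

Put $z=s+1=2e^\omega$. On a disc of absolute radius about $\omega=0$, the function
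\[
\Lambda(\omega)=\log\frac{2^{-k}g(z)}{D_I(z)},\qquad\Lambda(0)=0,
\]
is therefore holomorphic and $O(1)$. On this disc,
\begin{equation}\label{loc}
D_I(s)=D_I(z)\big(1-e^{\Lambda(\omega)-k\omega}\big),\qquad k\omega-\Lambda(\omega)=\kappa\omega+O(|\omega|^2),
\end{equation}
where $\kappa=2D_I'(1)/|I|$. Since $D_I(r)/(r(r-1))$ is nonincreasing on $(1,2]$, we have $\kappa\ge1$.

If $D_I(s)=0$ and $\omega\ne0$ is small, then $\kappa\omega+O(|\omega|^2)$ is a nonzero element of $2\pi i\mathbb Z$. So $\kappa|\omega|\ge\pi$, and $|\Rea\omega|\ll|\omega|^2/\kappa\ll|\omega|^3$.
\end{pf}

We can now prove Theorem \ref{main}. Let $\mathcal Z$ be the set of all zeros of all the $D_I$. By Lemma \ref{cusp} and the identity
\[
|s+2|^2-9=\tfrac32(|s+1|^2-4)-\tfrac12|s-1|^2,
\]
the part of $\mathcal Z$ in a small disc about $1$ lies in $\{|s+2|\le3\}\subset\Pi_3$.

By Lemma \ref{line} and the compactness of $\mathcal N$, the closure of $\mathcal Z$ meets $\Rea s\ge1$ only at $1$. With Proposition \ref{high}, this places the rest of $\mathcal Z$ in a set $\{\Rea s\le1-\delta,\ |\Ima s|\le Y_0\}$, $\delta>0$. For large $\varrho$, both this set and $\Pi_3$ lie in $\Pi_\varrho$.

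So no $D_I$ vanishes on the connected open set $\mathbb C\setminus\Pi_\varrho\subseteq V$, which contains $2$. By Hurwitz's theorem, neither does any $f\in\mathcal N$. For $s$ in this set, compactness gives $0<c_s\le|f(s)|\le C_s$ for all $f\in\mathcal N$. Hence
\[
c_s|x-x'|\le|\Phi_s(x)-\Phi_s(x')|\le C_s|x-x'|\qquad(x,x'\in[0,1]).
\]
Both parts of Theorem \ref{main} follow from Lemma \ref{rep}.

\section{Exceptional parameters}

In this section we prove Theorem \ref{sharp}. For $k\ge3$, put $\chi_k(z)=(z-1)(2/z)^k$ and
\[
f_k(s)=2^k\big(H_s^\star(k-1)-H_s^\star(k)\big)=\sum_{n\ge2}\chi_k(n)-\sum_{n\ge1}\chi_k(s+n).
\]
The zeros of $f_k$ belong to $\mathcal E_0$.

\smallskip
$(i)$ The points of $\partial V$ that lie on exactly one circle $|s+n|=2$ are dense in $\partial V$. Let $s_0$ be such a point, with $z_0=s_0+n$ and $|z_0|=2$. Let $k\to\infty$ in such a way that $(2/z_0)^k\to1$. Then
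\[
f_k(z_0e^{\omega/k}-n)\to1-(z_0-1)e^{-\omega}
\]
locally uniformly in $\omega$, since all but two terms of the series are negligible. The limit vanishes at $\omega=\log(z_0-1)$. By Rouch\'e's theorem, zeros of $f_k$ tend to $s_0$.

For $z_0=2i$ and $4\mid k$, the convergence is uniform in $n\ge1$. Indeed, $\sum_{j\in\mathbb Z\setminus\{0\}}|\chi_k(z+j)|\to0$ uniformly for $z$ near $2i$. The resulting zeros have $\Rea s=-n+o(1)$ and $\Ima s=2+(\log5+o(1))/k$. Now fix a large $k$ and let $n\to\infty$.

\smallskip
$(ii)$ It suffices to treat $s_0+1=z_0=2e^{2\pi il/q}$, with positive integers $l<q/6$. Then $\Rea z_0>1$. On the rectangle $\mathcal R=[2^{-q},1]\times[0,\frac12]$, define
\[
\Theta(x,\lambda)=\frac{M_{z_0}(x)-M_{z_0}(\lambda x)}{(1-\lambda)x}.
\]
By \eqref{mom}, halving $x$ multiplies $\Theta$ by $2/z_0$. So $\Theta(2^{-q},\lambda)=\Theta(1,\lambda)$, and $\Gamma=\Theta(\cdot,0)$ is a closed curve. Moreover, $\Theta(\cdot,\frac12)=\tau\Gamma$, where $\tau=2(1-1/z_0)$ and $|\tau|=|z_0-1|>1$.

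For $\frac12\le x\le1$ we have $z_0M_{z_0}(x)=\Phi_{z_0}(2x-1)$. This Lipschitz path runs from $1$ to $z_0$, and it stays in the right half-plane because $\Rea Q_{z_0}>0$. Hence $\Gamma$ winds $l$ times about $0$, and $\Theta(\partial\mathcal R)$ has area zero.

Choose $v\ne0$ outside $\bigcup_{j\in\mathbb Z}\tau^j\Theta(\partial\mathcal R)$. The winding number of $\Gamma$ about $\tau^jv$ is $l$ for very negative $j$ and $0$ for large $j$. After replacing $v$ by a suitable $\tau^jv$, the curves $\Gamma$ and $\tau\Gamma$ have different winding numbers about $v$. The other two sides of $\mathcal R$ cancel. So $1-\Theta/v$ has nonzero winding number about $0$ along $\partial\mathcal R$.

Let $s+1=z_0e^{(\log v)/k}$, with $q\mid k$ and $k\to\infty$. By \eqref{mom} and \eqref{ser},
\[
2^k\big(\Phi_s(2^{-k}x)-1\big)=2^k\sum_{n\ge2}\Big(\frac{M_n(x)}{n^k}-\frac{M_{n+s-1}(x)}{(n+s-1)^k}\Big)\to x-\frac{M_{z_0}(x)}v.
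\]
The convergence is uniform on $[0,1]$, since $|M_z|\le1$. For large $k$, the function
\[
(x,\lambda)\mapsto\Phi_s(2^{-k}x)-\Phi_s(2^{-k}\lambda x)
\]
thus has nonzero winding number along $\partial\mathcal R$. The same holds at all parameters near $s$. At each of them the function vanishes in the interior of $\mathcal R$, so $s$ is an interior point of $\mathcal E$. These points tend to $s_0$.

\smallskip
$(iii)$ The upper bound is Lemma \ref{cusp}. Apply \eqref{loc} to $I=[2^{-k},2^{1-k}]$. Here $g(z)=z-1$, and $D_I(z)/|I|=f_k(z)=1+O((4/5)^k)$ for $|z-2|\le1/2$. Since $\log(2e^\omega-1)=2\omega-\omega^2+O(|\omega|^3)$,
\[
k\omega-\Lambda(\omega)=(k-2)\omega+\omega^2+O\big(|\omega|^3+(4/5)^k\big).
\]
By Rouch\'e's theorem, this takes the value $2\pi i$ at a point $\omega_k$ within $1/k$ of $2\pi i/(k-2)$. Substituting back gives
\[
\omega_k=\frac{2\pi i}{k-2}+\frac{4\pi^2}{k^3}+O(k^{-4}).
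\]
So $s_k=2e^{\omega_k}-1\in\mathcal E_0$ satisfies $|s_k-1|\sim4\pi/k$ and $|s_k+1|-2\sim8\pi^2/k^3$. This completes the proof of Theorem \ref{sharp}.

\section{Proof of the estimates for imaginary parts}\label{last}

In this section we prove Lemma \ref{corner}. For part $(i)$, write $1-2a=S_1^nx_0$ with $n\ge0$ and $0\le x_0\le1/2$, so that $a\asymp2^{-n}$. Letting $n$ vary, put
\[
J_n=D_{[S_1^nx_0,1]},\quad F_n=\frac{J_n}{s(s-1)},\quad W_n=2J_n-s\nabla J_n,\quad v_n=s(s-1)F_n'.
\]
All estimates below are uniform in $n$ and $x_0$. By Lemma \ref{mel},
\begin{equation}\label{W}
W_n(s)=-s(s-1)(s-2)\nabla F_n(s)=s(s-1)(s-2)\int t^{s-3}(1-t)\,d\rho_n(t),
\end{equation}
where $\rho_n\ge0$ and the last form holds for $\Rea s>2$.

For $n\ge1$ we have $s\nabla J_n=J_{n-1}$, that is, $(s-2)F_n(s-1)=sF_n(s)-F_{n-1}(s)$. This identity and its derivative give
\begin{equation}\label{Wrec}
\nabla W_n=\frac{W_{n-1}}s,\qquad\nabla v_n=\frac{v_{n-1}}s+\frac{W_n}{s(s-2)}.
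\end{equation}

\begin{lem}\label{imag}
Let $s=re^{i\theta}$, $0\le\theta<\pi$ and $d(s)\ge50$. Then $|W_n(s)|\ll W_n(r)$, and
\[
\Ima F_n(s)=-\frac{W_n(r)}{r^2}\Big(\Rea\int_0^\theta\frac{W_n(re^{i\varphi})}{W_n(r)}e^{-2i\varphi}d\varphi+O\Big(\frac1{d(s)}\Big)\Big).
\]
\end{lem}

\begin{pf}
We first show that, for $d(s)\ge20$,
\begin{equation}\label{Wv}
|W_n(s)|\ll W_n(r),\qquad|v_n(s)|\ll W_n(r)/d(s).
\end{equation}
For $r\ge9$ we have $r\ll r-2H_r^\star(1)\le W_0(r)\le2r$. So the case $n=0$ follows from Lemma \ref{dom} and Cauchy's estimate.

The $W_n$ form a tame family. This follows from \eqref{W} and, for $n\ge1$, from $W_n(\sigma+1)\ge W_n(\sigma)$, $\sigma>2$. Since $\log(1/t)\le(1-t)/t$, we also have $|F_n'(s)|\le-\nabla F_n(\Rea s)$ for $\Rea s>2$. Hence \eqref{Wv} holds for $\Rea s\ge y=\Ima s$.

We now move to the left, as in Lemma \ref{dom}. In this range $d(s)\asymp y$. Put $B_1(s)=\sup_n|W_n(s)|/W_n(r)$ and $B_2(s)=\sup_n|v_n(s)|/W_n(r)$. By \eqref{Wrec} and \eqref{step},
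\begin{align*}
B_1(s-1)&\le\max\{C,\ (1+Cy/r^2)B_1(s)\},\\
B_2(s-1)&\le\max\{C/y,\ (1+Cy/r^2)(B_2(s)+CB_1(s)/r^2)\}.
\end{align*}
Since $\sum_{j\in\mathbb Z}|s+j|^{-2}\ll1/y$, we get $B_1\ll1$ and $B_2\ll1/y$. This is \eqref{Wv}.

For $|z|=r$ and $d(z)\ge50$, Cauchy's estimate now gives $|F_n''|\ll W_n(r)r^{-2}d(z)^{-2}$ on $[z-1,z]$. By \eqref{W},
\[
F_n'(z)=-\frac{W_n(z)}{z^3}+O\Big(\frac{W_n(r)}{r^2d(z)^2}\Big).
\]
Integrate along the arc from $r$ to $s$, use \eqref{arc}, and take imaginary parts.
\end{pf}

\begin{lem}\label{asy}
$(i)$ $W_n(r)\ll\lambda^{-n}r^\lambda$ for $r\ge10$ and $3/2\le\lambda\le5/2$.\\
$(ii)$ If $r\to\infty$ and $n/\log r\to2$, then $W_n(rz)/W_n(r)\to z^2$ locally uniformly on $\mathbb C\setminus(-\infty,0]$.
\end{lem}

\begin{pf}
We may assume $n\ge1$. All $W_n$ vanish at $2$, so for integers $N\ge3$, \eqref{Wrec} gives
\[
W_n(N)=\sum_{j=3}^N\frac{W_0(j)}jh_{n-1}(j,N),\qquad0\le\frac{W_0(j)}j\le2.
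\]
For $3\le j\le N$ and $0\le\lambda\le5/2$ we have $\prod_{i=j}^N(1-\lambda/i)^{-1}\ll(N/j)^\lambda$. Thus $h_{n-1}(j,N)\ll\lambda^{-n}(N/j)^\lambda$ in the range of $(i)$. Summing over $j$ and using tameness proves $(i)$.

Let $\xi_i$ be independent exponential variables of mean $1$. Put $L=\log N$ and $X_{j,N}=\sum_{i=j}^N\xi_i/i-L$. Comparing generating functions gives
\[
h_{n-1}(j,N)=\frac{L^{n-1}}{(n-1)!}\,\E\Big(1+\frac{X_{j,N}}L\Big)^{n-1},\qquad
\E e^{\lambda X_{j,N}}\ll j^{-\lambda}\quad(0\le\lambda\le\tfrac52).
\]
As $N\to\infty$, the variable $X_{j,N}$ converges almost surely to some $X_j$. The power under the expectation lies between $0$ and $e^{(n-1)X_{j,N}/L}$. So if $n/L\to2$, it is uniformly integrable, and its mean is $O(j^{-3/2})$ and tends to
\[
\E e^{2X_j}=\lim_{N\to\infty}N^{-2}\prod_{i=j}^N\frac i{i-2}=\frac1{(j-1)(j-2)}.
\]
Therefore
\[
W_n(N)=\frac{L^{n-1}}{(n-1)!}\Big(\sum_{j\ge3}\frac{W_0(j)}{j(j-1)(j-2)}+o(1)\Big).
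\]
By \eqref{W}, the series telescopes to $F_0(2)\ge1/4$. Tameness gives $W_n(x)\sim W_n(\lfloor x\rfloor)$ as $x\to\infty$. This proves $(ii)$ for $z>0$. Lemma \ref{imag} and Vitali's theorem extend it to the slit plane.
\end{pf}

\noindent{\bf Proof of Lemma \ref{corner}, $(i)$:}
Fix $Y\ge50$ so that the error term in Lemma \ref{imag} has modulus less than $1$ when $d(s)\ge Y$. Let $\Ima s=Y$ and $\Rea s\le0$, so that $\theta\ge\pi/2>1$. By Lemma \ref{asy}, $(ii)$, and bounded convergence, there are absolute $r_0$ and $\delta\in(0,\frac12]$ such that
\[
\Ima F_n(s)<0\qquad(r\ge r_0,\ |n/\log r-2|\le\delta).
\]
If $|n/\log r-2|>\delta$, choose $\lambda=2\pm\delta$ on the same side of $2$ as $n/\log r$. Lemma \ref{imag} and Lemma \ref{asy}, $(i)$, give
\[
|\Ima F_n(s)|\ll\lambda^{-n}r^{\lambda-2}\le2^{-n}r^{-(\lambda\log(\lambda/2)-\lambda+2)}\le2^{-n}r^{-c},
\]
with an absolute $c\in(0,\frac12]$. In every case $|F_n(s)|\ll F_n(r)\le F_n(2)=a$, by Lemmas \ref{dom} and \ref{mel}. This also covers $r<r_0$. Since $R^-=(s-1)F_n$, we conclude that
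\begin{equation}\label{base}
\Ima R^-(s)=(\Rea s-1)\Ima F_n(s)+Y\Rea F_n(s)\ge-Ca|s|^{1-c}.
\end{equation}

Put $u_0=R^-$. For $j\ge1$, let $u_j=D_{I^-}$ with $m=j$ and the same $a$. Then $\nabla u_j=u_{j-1}/s$. For integers $N\ge2$ we have $u_j(N)\le aN$ and $u_j(N)\le\log^jN$. Hence Lemma \ref{dom} gives
\begin{equation}\label{ub}
|u_j(s)|\ll\min\{a|s|,\log^j(2|s|)\}\qquad(d(s)\ge10).
\end{equation}
It follows that $|\Ima u_j(s)|\ll a$ when $\Ima s=Y$ and $\Rea s\ge-1$. This is immediate for $\Rea s\le2Y$. For larger $\Rea s$, use Cauchy's bound $|u_j'|\ll a$ and the reality of $u_j$ on the real axis.

Let $K_j\ge0$ be the least constant with $\Ima u_j\ge-K_ja|s|^{1-c}$ on the line $\Ima s=Y$. By \eqref{base}, $K_0\ll1$. For $j\ge1$ and $\Rea s\le0$ on this line,
\begin{align*}
\Ima u_j(s-1)-\Ima u_j(s)&=\frac{|\Rea s|\Ima u_{j-1}(s)+Y\Rea u_{j-1}(s)}{|s|^2}\\
&\ge-(K_{j-1}+C)a|s|^{-c}.
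\end{align*}
Summing from $-1<\Rea s\le0$ towards the left gives $K_j\ll K_{j-1}+1$. Hence $K_m\le C^m$.

On $\Ima s\ge Y$ we have $\Rea(-is)^{1-c}\ge\sin(\pi c/2)|s|^{1-c}$. So the harmonic function
\[
\Ima u_m(s)+\frac{C^ma}{\sin(\pi c/2)}\Rea(-is)^{1-c}
\]
is nonnegative on the boundary line. By \eqref{ub}, it is positive near infinity. The minimum principle makes it nonnegative on the whole half-plane, which proves $(i)$.
\hfill$\Box$\medskip

\noindent{\bf Proof of Lemma \ref{corner}, $(ii)$:}
Put $w_j=D_{S_1^j[0,b]}$, so that $w_m=D_{I^+}$. Put $\Delta_0=1$ and $\Delta_j(s)=H_s^\star(\{1\}^j)-H_s^\star(\{1\}^{j-1})$ for $j\ge1$. Write $r=|s|$ and $y=\Ima s$.

\emph{Step 1: replacing $w_m/b$ by $\Delta_m$.} By \eqref{ser}, the errors $\varepsilon_j=w_j/b-\Delta_j$ satisfy
\begin{equation}\label{err}
\varepsilon_j(z)=\sum_{n\ge2}\Big(\frac{\varepsilon_{j-1}(n)}n-\frac{\varepsilon_{j-1}(n+z-1)}{n+z-1}\Big).
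\end{equation}
The set $\mathcal W=\{z:d(z)\ge10\}\cup\{2,3,\dots\}$ is stable under $z\mapsto z+1$. Put $\|f\|=\sup_{z\in\mathcal W}|f(z)||z|^{-1/20}$.

Write $b=S_kx$, so that $k\to\infty$. By \eqref{ser} and $2^{-k}\Phi_2(x)=b$,
\[
b\,\varepsilon_0(z)=\sum_{n\ge3}\frac{\Phi_n(x)}{n^k}-\sum_{n\ge1}\frac{\Phi_{n+z}(x)}{(n+z)^k}.
\]
For $z\in\mathcal W$ we have $|n+z|\ge3$, and $|\Phi_z(x)|\ll|z|$ by Lemma \ref{dom}. So the right side is $O(3^{-k})$, and
\[
\|\varepsilon_0\|\ll(2/3)^k\le b^{1/2}\le r^{-1/12}.
\]
In \eqref{err}, estimate the two terms separately when $n\le20|z|$. For larger $n$, Cauchy's estimate on the disc of radius $n/2$ about $n$ bounds their difference by $C\|\varepsilon_{j-1}\||z|n^{1/20-2}$. Both ranges contribute $O(\|\varepsilon_{j-1}\||z|^{1/20})$, so $\|\varepsilon_j\|\le C\|\varepsilon_{j-1}\|$. Since $m=o(\log r)$,
\[
|\varepsilon_m(s)|\ll C^mr^{1/20-1/12}\to0.
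\]

\emph{Step 2: the imaginary part of $\Delta_m$.} Let $\sigma_j(n)$ be the $j$th elementary symmetric function of $1,\frac12,\dots,\frac1{n-1}$, with $\sigma_{-1}=0$. The variable $1-T(1-2^{-m-1})$ is a product of $m+1$ independent uniform variables. So \eqref{mom} gives the integral of \cite[Lemma 4.3]{li}, which we expand as
\[
H_s^\star(\{1\}^m)=\frac s{m!}\int_0^1t^{s-1}\log^m\frac1{1-t}\,dt=\sum_{n\ge1}\frac{\sigma_{m-1}(n)}n\cdot\frac s{s+n}.
\]
The series represents $H_s^\star(\{1\}^m)$ on all of $\Omega$. Hence
\[
\Ima\Delta_m(s)=\sum_{n\ge1}\big(\sigma_{m-1}(n)-\sigma_{m-2}(n)\big)\frac y{|s+n|^2}.
\]
Since $\sum_j\sigma_j(n)=n$, the terms with $n<\sqrt r$ contribute $O(y/r)=o(1)$.

For $n\ge\sqrt r$ and $1\le j\le m$, the assumption $m=o(\log r)$ eventually gives
\[
j\sigma_j(n)\ge\sigma_{j-1}(n)\sum_{j\le i<n}\frac1i\ge2j\sigma_{j-1}(n).
\]
Thus $\sigma_{m-1}(n)-\sigma_{m-2}(n)\ge1$ for these $n$. Finally, $\sum_{n\ge\sqrt r}y/|s+n|^2\to\pi$, because $y\to\infty$ and $\arg s\to\pi$. So $\Ima\Delta_m(s)\ge\pi-o(1)$. With Step 1, this proves $(ii)$ and completes the proof of Theorem \ref{main}.
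\hfill$\Box$

\end{document}
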